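\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tp}{\tilde{\mathfrak{p}}}
\newcommand{\tq}{\tilde{\mathfrak{q}}}
\newcommand{\tn}{\tilde{\mathfrak{n}}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title[$\Delta$-filtered modules and parabolic orbits]
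{$\Delta$-filtered modules and parabolic orbits for $\mathrm{O}_N$ and $\mathrm{Sp}_N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be the stabiliser of a self-orthogonal flag with $n$ steps in an
orthogonal or symplectic group. We show that the module of the Richardson
orbit of $P$ lifts to a module without self-extensions for the Auslander
algebra of $k[T]/T^n\rtimes C_m$, for every $m\ge2$, and we classify these
lifts. Their existence extends to seaweed subalgebras. For $m=2$ we determine
which $P$-orbits lift: all of them do if $n\le6$, and this fails for every
$n\ge7$. We also show that the indecomposable $\Delta$-filtered modules
without self-extensions are finite in number exactly when $n\le5$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field with
$\operatorname{char}k\ne2$. A parabolic subgroup $P$ of a reductive group has
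a dense orbit on the nilradical $\fn$ of its Lie algebra \cite{ri}, the
\emph{Richardson orbit}. For general linear groups, Hille and R\"ohrle
\cite{hr} identified the $P$-orbits in $\fn$ with $\Delta$-filtered modules for
the Auslander algebra $A_n$ of $k[T]/T^n$. The Richardson orbit corresponds to
a \emph{rigid} module, that is, one without self-extensions. Br\"ustle, Hille,
Ringel and R\"ohrle \cite{bhrr} listed these modules.

Richardson elements for orthogonal and symplectic groups were written down by
Baur \cite{ba} and by Baur and Goodwin \cite{bg}. Baur, Erdmann and Parker
\cite{bep} then proposed to model the orthogonal case by the Auslander algebra
$D_n$ of $k[T]/T^n\rtimes C_2$. Their main result \cite[Theorem 9.6]{bep}
gives, for each symmetric vector $\dd$, a rigid $\Delta$-filtered $D_n$-module
$M(\dd)$ whose restriction to $A_n$ has $\Delta$-dimension vector $\dd$. They
leave open whether all $P$-orbits can be described by $D_n$-modules, and
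whether there are infinitely many indecomposable rigid $\Delta$-filtered
modules. Since then, Eir\'iksson and Sauter \cite{es} have studied dense orbits
for a class of algebras containing $D_n$. Jensen and Su \cite{js}, continuing
\cite{jsy}, have proved that orthogonal and symplectic seaweed algebras over
$\mathbb{C}$ have Richardson elements.

Our aim is to strengthen the theorem of \cite{bep} and to answer both
questions. We treat $\mathrm{O}_N$ and $\mathrm{Sp}_N$ together, and we replace
$C_2$ by $C_m$ for any $m\ge2$. This gives algebras $D_{n,m}$ with
$D_{n,2}=D_n$.

The main result is Theorem~\ref{thm:main}. It produces rigid
$D_{n,m}$-modules whose restriction to $A_n$ is \emph{isomorphic to the module
of the Richardson orbit}, and it classifies and counts all of them. This is a
stronger requirement than having the right $\Delta$-dimension vector, and
$M(\dd)$ does not always meet it (Remark~\ref{rem:bep}).
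Theorem~\ref{thm:seaweed} extends the existence statement to the seaweeds cut
out from seaweeds of $\mathfrak{gl}_N$. In particular these have Richardson
elements in every characteristic other than $2$.

Theorem~\ref{thm:orbits} answers the first question. The orbits $\mathcal O$
which come from $D_n$-modules are those with $\mathcal O=-\mathcal O$. For
$n\le6$ every orbit is of this kind, and we obtain a bijection as envisaged in
\cite{bep}. For every $n\ge7$ there are orbits which are not, so no bijection
compatible with restriction to $A_n$ exists in general.
Theorem~\ref{thm:finite} answers the second question: the list is finite if and
only if $n\le5$.

Here is a plan of the paper. Section~\ref{s:mot} fixes the notation for the
groups. Sections~\ref{s:mod} and~\ref{s:lift} translate modules, extensions and
restriction into linear algebra. Section~\ref{s:Y} introduces the building
blocks of the Richardson module, and Section~\ref{s:main} assembles them. The
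Richardson orbit and its splitting into small pieces are known from
\cite{ba,bg}. What we add is a description of its self-extensions by traces,
from which the graded statements follow. Seaweeds are treated in
Section~\ref{s:seaweed}, arbitrary orbits in Section~\ref{s:orbits}, and
finiteness in Section~\ref{s:finite}. The Appendix gives the quiver and
relations of $D_{n,m}$.

\section{Motivation}\label{s:mot}

Fix $\epsilon=\pm1$. Let $V$ be an $N$-dimensional space with a non-degenerate
form satisfying $\la u,v\ra=\epsilon\la v,u\ra$. Its isometry group $G$ is
$\mathrm{O}_N$ or $\mathrm{Sp}_N$. We write $f^*$ for the adjoint of
$f\in\End V$, and call $f$ \emph{skew} if $f^*=-f$.

Put $[n]=\{1,\dots,n\}$ and $i'=n+1-i$. Choose a flag
\[
V=V^1\supseteq V^2\supseteq\dots\supseteq V^{n+1}=0,\qquad
(V^i)^\perp=V^{n+2-i},
\]
and let $d_i=\dim V^i/V^{i+1}\ge0$. Let $\mu$ be the middle entry of
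$\dd=(d_1,\dots,d_n)$, with $\mu=0$ for even $n$. The vectors which occur are
those with $d_i=d_{i'}$, and with $\mu$ even if $\epsilon=-1$.

Let $\tP$ be the stabiliser of the flag in $\mathrm{GL}(V)$, with Lie algebra
$\tp$ and nilradical $\tn$. Put $P=\tP\cap G$. Its Lie algebra $\fp$ and
nilradical $\fn$ consist of the skew elements of $\tp$ and $\tn$. For
$\epsilon=1$ we work with the full orthogonal group. Passing to
$\mathrm{SO}_N$ may split an orbit in two, but it does not change the dense
orbit.

An element $x\in\tn$ defines a $\Delta$-filtered $A_n$-module $M_x$, and
$M_x\cong M_y$ if and only if $x$ and $y$ are $\tP$-conjugate \cite{hr}. By a
\emph{lift} of an $A_n$-module we mean a $D_{n,m}$-module which restricts to
it. We regard a $D_{n,m}$-module as a model for the orbit of $x\in\fn$ if it is
a lift of $M_x$. By Proposition~\ref{prop:forms} below, such a module
determines the orbit.

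\section{$\Delta$-filtered modules for $A_n$ and $D_{n,m}$}\label{s:mod}

All modules for $A_n$ and $D_{n,m}$ will be $\Delta$-filtered. As explained in
the Appendix, such an $A_n$-module is a triple $M=(V,V^\bullet,x)$, where
$V=V^1\supseteq\dots\supseteq V^{n+1}=0$ and $xV^i\subseteq V^{i+1}$. A
\emph{grading} of $M$ by $\ZZ$ or $\ZZ/m$ is a grading of $V$ for which all
$V^i$ are graded and $x$ has degree $1$. The $D_{n,m}$-modules are the
$\ZZ/m$-graded $A_n$-modules, and restriction forgets the grading. We write
$M\la s\ra$ for $M$ with all degrees raised by $s$. For $m=2$ the degrees are
the signs of \cite{bep}.

For modules $M$ and $M'$, let $\tp(M,M')$ be the space of linear maps $f$ with
$fV^i\subseteq (V')^i$ for all $i$. Let $\tn(M,M')$ consist of those with
$fV^i\subseteq (V')^{i+1}$. The map
\[
\delta:\tp(M,M')\to\tn(M,M'),\qquad f\mapsto x'f-fx
\]
has kernel $\Hom_{A_n}(M,M')$. Denote its cokernel by $E(M,M')$. If both
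modules are graded, so is $E(M,M')$.

An extension of $M$ by $M'$ splits as a sequence of filtered (and graded)
vector spaces. It is therefore given by an off-diagonal entry in $\tn(M,M')$,
and a change of splitting alters this entry by some $\delta(f)$. Hence
\begin{equation}\label{eq:ext}
\Ext^1_{A_n}(M,M')=E(M,M'),\qquad \Ext^1_{D_{n,m}}(M,M')=E(M,M')_1,
\end{equation}
where the subscript is the degree in $\ZZ/m$. Counting dimensions gives
\begin{equation}\label{eq:euler}
\dim E(M,M)=\dim\End_{A_n}(M)-\sum_i d_i^2 .
\end{equation}
The automorphism group of $M$ is open in its endomorphism algebra, so
$\dim E(M,M)$ is the codimension of the $\tP$-orbit of $x$ in $\tn$. Likewise
$\dim E(M,M)_1$ is the codimension in $\tn_1$ of the orbit under the degree
zero part of $\tP$. In particular a rigid $D_{n,m}$-module is determined by its
graded $\Delta$-dimension vector.

For $I\subseteq[n]$, the module $\Delta(I)$ of \cite{bhrr} has one basis vector
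at each \emph{position} $i\in I$. The space $V^i$ is spanned by the vectors at
positions $\ge i$. The operator sends each basis vector to the next one, and
the last one to $0$. Given $\dd$, put
\[
S_t=\{i\in[n]: d_i\ge t\}\qquad(t\ge1).
\]
A nilpotent matrix with Jordan blocks $\lambda_1\ge\lambda_2\ge\cdots$ has a
centraliser of dimension $\sum_t(2t-1)\lambda_t$. Moreover
\begin{equation}\label{eq:squares}
\sum_t(2t-1)|S_t|=\sum_i\sum_{t\le d_i}(2t-1)=\sum_i d_i^2 .
\end{equation}
With \eqref{eq:euler}, this recovers the fact from \cite{bhrr} that
$\bigoplus_t\Delta(S_t)$ is rigid.

An \emph{$\epsilon$-form} on $M$ is a non-degenerate $\epsilon$-symmetric form
on $V$ for which $x$ is skew and $(V^i)^\perp=V^{n+2-i}$. The dual module
$M^\vee$ is $V^*$ with the operator $-x^*$, filtered by the annihilators of the
$V^{n+2-i}$. The hyperbolic form is an $\epsilon$-form on $M\oplus M^\vee$. The
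next statement is an instance of a standard argument, see \cite{mwz,dw}.

\begin{prop}\label{prop:forms}
The map $x\mapsto M_x$ induces a bijection from the $P$-orbits in $\fn$ to the
isomorphism classes of $A_n$-modules of $\Delta$-dimension vector $\dd$ which
admit an $\epsilon$-form.
\end{prop}

\begin{proof}
Surjectivity follows from Witt's theorem. Let $x,y\in\fn$, and suppose $hx=yh$
with $h\in\tP$. Taking adjoints gives $xh^*=h^*y$, so $h^*h\in\tP$ commutes
with $x$. Since $\operatorname{char}k\neq2$, some polynomial $s$ in $h^*h$
satisfies $s^2=h^*h$. Then $hs^{-1}$ is an isometry in $\tP$ which conjugates
$x$ to $y$.
\end{proof}

\section{Results relating $A_n$-modules to $D_{n,m}$-modules}\label{s:lift}

The first lemma is familiar from the theory of graded algebras, cf.\
\cite{gg}.

\begin{lemma}\label{lem:shift}
Let $Z_1,\dots,Z_r$ be $\ZZ$-graded modules which are indecomposable over
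$A_n$. Every lift of $\bigoplus Z_j$ to $D_{n,m}$ is isomorphic to
$\bigoplus Z_j\la s_j\ra$ for some $s_j\in\ZZ/m$. For each $j$, the $m$ modules
$Z_j\la s\ra$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Let $L$ be a lift. Choose $A_n$-homomorphisms $\iota:Z_1\to L$ and
$\pi:L\to Z_1$ with $\pi\iota=1$. Their homogeneous components are
$A_n$-homomorphisms, and $\sum_s\pi_{-s}\iota_s=1$. As $\End_{A_n}(Z_1)$ is
local, one of the terms is invertible. So some $Z_1\la s\ra$ is a summand of
$L$, and we continue by induction and the Krull--Schmidt theorem.

An endomorphism of $Z_j$ of non-zero degree in $\ZZ/m$ is a sum of
endomorphisms of non-zero degrees in $\ZZ$. These are nilpotent, so they lie in
the radical, and their sum is not invertible.
\end{proof}

We call two $D_n$-modules \emph{equal up to signs} if one is obtained from the
other by applying $\la1\ra$ to some indecomposable summands.

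\begin{lemma}\label{lem:sign}
The module $M_x$ lifts to $D_n$ if and only if $M_x\cong M_{-x}$. Any two lifts
are equal up to signs.
\end{lemma}

\begin{proof}
A $\ZZ/2$-grading is the same as an element $g\in\tP$ with $g^2=1$ and
$gx=-xg$. Suppose only that $h\in\tP$ satisfies $hx=-xh$. Then $h^2$ commutes
with $x$. Choose a polynomial $s$ in $h^2$ with $s^2=h^2$, and take
$g=hs^{-1}$.

If $L$ is a lift, the module induced from $M_x$ is $L\oplus L\la1\ra$. So the
second claim follows from the Krull--Schmidt theorem.
\end{proof}

For small $n$ we use two published results. Let $\Pi_{n-1}$ be the quotient of
$A_n$ by the idempotent at the vertex $1$. It is the preprojective algebra of
type $\mathbb A_{n-1}$.
\begin{itemize}
\item[(F1)] The functor $M\mapsto\overline M=(V^i/x^{i-1}V)_{2\le i\le n}$
induces an equivalence from the category of $\Delta$-filtered $A_n$-modules,
modulo the maps factoring through sums of the tilting modules $\Delta([i])$, to
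$\operatorname{mod}\Pi_{n-1}$ \cite[Theorem 3 and \S7]{dr}.
\item[(F2)] For $n\le6$, every finite-dimensional $\Pi_{n-1}$-module has a
$\ZZ$-grading in which the arrows $i\to i+1$ have degree $1$ and the other
arrows have degree $0$. In other words, push-down from the Galois covering is
dense; see \cite{gs} and \cite[\S9]{gls}.
\end{itemize}
Although \cite{gls} works over $\mathbb C$, (F2) holds over any algebraically
closed field. The covering of $\Pi_5$ is the repetitive algebra of a tubular
algebra, hence locally support-finite, so the density theorem of \cite{ds}
applies.

\begin{prop}\label{prop:gradable}
If $n\le6$, every $\Delta$-filtered $A_n$-module has a $\ZZ$-grading.
\end{prop}

\begin{proof}
We may assume that $M_x$ is indecomposable and not of the form $\Delta([i])$.
Let $t\in k^\times$. By (F2) we have
$\overline{M_x}\cong\overline{M_{tx}}$. Since $M_x$ and $M_{tx}$ have local
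endomorphism rings, (F1) gives $M_x\cong M_{tx}$.

Thus the group $\{(g,t)\in\tP\times k^\times: gxg^{-1}=tx\}$ maps onto
$k^\times$, and so does a maximal torus of it. Hence $x$ has weight $q>0$ for
some cocharacter of $\tP$. The weight spaces of $V$ in one residue class modulo
$q$ form a direct summand of $M_x$, so only one class occurs. Shifting the
weights and dividing by $q$ gives the grading.
\end{proof}

\section{The modules $Y(S,T)$}\label{s:Y}

Call $I\subseteq[n]$ \emph{good} if $(-1)^{|I|-1}=\epsilon$, and \emph{bad}
otherwise. Call it \emph{symmetric} if it is stable under $i\mapsto i'$.

It is convenient to take degrees in $\ZZ$ for $\epsilon=1$ and in
$\ZZ+\frac12$ for $\epsilon=-1$. Rounding down then gives a $\ZZ$-grading. A
\emph{normal basis} of a module with a non-degenerate form is a basis in which
every vector has a position and such a degree, subject to three conditions:
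\begin{itemize}
\item $V^i$ is spanned by the vectors of position $\ge i$;
\item $x$ is skew and has degree $1$;
\item a vector of position $i$ and degree $j$ pairs only with vectors of
position $i'$ and degree $-j$.
\end{itemize}
These conditions imply $(V^i)^\perp=V^{n+2-i}$.

Label the basis of $\Delta(I)$ as $u_j$, where the degree $j$ runs from
$-(|I|-1)/2$ to $(|I|-1)/2$ and $xu_j=u_{j+1}$. Define
\begin{equation}\label{eq:form}
\la u_j,u_{-j}\ra=(-1)^{\lfloor j\rfloor},\qquad
\la u_j,u_l\ra=0\quad(l\ne-j).
\end{equation}
Then $x$ is skew. The form is $\epsilon$-symmetric if $I$ is good, and
$(-\epsilon)$-symmetric if $I$ is bad. For a good symmetric set we have thus
found an $\epsilon$-form with a normal basis. Bad symmetric sets are treated in
pairs.

\begin{definition}\label{def:Y}
Let $S\supseteq T$ be bad symmetric sets, and write $|S\setminus T|=2r$.

If $r=0$, put $Y(S,T)=\Delta(S)\otimes k^2$. Here $k^2$ carries an alternating
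form and has a symplectic basis in degrees $\pm\frac12$.

If $r\ge1$, let $a$ be the largest element of $S\setminus T$ with $a<a'$. As a
graded space with an operator, put
\[
Y(S,T)=\Delta(S\setminus\{a'\})\oplus\Delta(T\cup\{a\}),
\]
with bases $u_j$ and $w_j$. The sum is orthogonal, with the form
\eqref{eq:form} on the first summand and its negative on the second. We now
change the filtration. Write
\[
S\cap[a,a']=\{a=p_{-h}<p_{-h+1}<\dots<p_{h+1}=a'\}.
\]
The sets $S$ and $T$ are symmetric and agree strictly between $a$ and $a'$. So
for $|j|\le h$ both $u_j$ and $w_j$ have position $p_j$. Replace these two
vectors by
\[
e_j=u_j+w_j\ \text{ at position }p_j,\qquad
f_j=u_j-w_j\ \text{ at position }p_{j+1}.
\]
The other basis vectors keep their positions.
\end{definition}

This is a form of the branched diagrams of \cite{ba,bg}. For $r\ge1$, let $z$
be the projection of $Y(S,T)$ onto the span of the $u_j$ along the span of the
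$w_j$.

\begin{lemma}\label{lem:Y}
The module $Y=Y(S,T)$ has an $\epsilon$-form with a normal basis. Its
$\Delta$-dimension vector is that of $\Delta(S)\oplus\Delta(T)$. For $r\ge1$
the following hold.
\begin{enumerate}
\item[(a)] The Jordan blocks of $x$ have sizes $|S|-1$ and $|T|+1$.
\item[(b)] The map $z$ commutes with $x$, is self-adjoint and has degree $0$.
It does not preserve the filtration.
\item[(c)] If $r\ge2$, then $Y$ is indecomposable.
\item[(d)] If $r=1$, then $Y=Z\oplus Z'$ with $Z=\Delta(T\cup\{a\})$ and
$Z'=\Delta(T\cup\{a'\})$. These summands are graded and isotropic. For
$\eta\in\tn(Y,Y)$, the trace $\tr(z\eta)$ depends only on the component
$Z\to Z'$ of $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. The sets $S\setminus\{a'\}$ and
$T\cup\{a\}$ are good, so the form is $\epsilon$-symmetric. For $-h\le j<h$ we
have $xe_j=e_{j+1}$ and $xf_j=f_{j+1}$. Vectors of degree $<-h$ have position
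$<a$, and vectors of degree $>h$ have position $>a'$. It follows that $x$
raises positions. The $e_j$ span an isotropic subspace, as do the $f_j$.
Finally $e_j$ pairs only with $f_{-j}$, whose position is $p_{1-j}=p_j'$. So
the basis is normal. The dimension vector and (a) can be read off.

(b) The first three properties are clear. For $|j|\le h$, the vector $f_j$ has
position $p_{j+1}$, while $zf_j=\frac12(e_j+f_j)$ involves the position $p_j$.

(c) The two Jordan blocks are centred at degree $0$ and have different sizes.
So the centraliser of $x$ lies in degrees $\ge0$, and its degree zero part is
$k1\oplus kz$. By (b), the graded subalgebra $\End_{A_n}(Y)$ has degree zero
part $k1$. Hence it is local.

(d) Here $S\setminus\{a'\}=T\cup\{a\}$, so we may use $e_j=u_j+w_j$ and
$f_j=u_j-w_j$ for all $j$. They span $Z$ and $Z'$ respectively. Let
$\phi:Z\to Z'$ send $e_j$ to $f_j$. Extending maps by zero, we have
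$2z=1+\phi+\phi^{-1}$. Both $1$ and $\phi$ preserve the filtration, and so
$2\tr(z\eta)=\tr(\phi^{-1}\eta)$.
\end{proof}

\section{Constructing $X(\dd)$ and its lifts without self-extensions}
\label{s:main}

The set $S_t$ is symmetric, and it has odd size exactly when $t\le\mu$. So
$S_t$ is bad for $t>\mu$ if $\epsilon=1$, and for $t\le\mu$ if $\epsilon=-1$.
In both cases the bad indices fall into pairs $(t,t+1)$ with $t-\mu$ odd.

\begin{definition}
Let $X(\dd)$ be the orthogonal sum
\[
X(\dd)=\bigoplus_{S_t\text{ good}}\Delta(S_t)\ \oplus
\bigoplus_{\text{bad pairs }(t,t+1)}Y(S_t,S_{t+1}).
\]
We call the grading given by the normal bases the \emph{standard grading}.
\end{definition}

This module has $\Delta$-dimension vector $\dd$ and an $\epsilon$-form. So we
can write $X(\dd)=M_x$ with $x\in\fn$.

Call $t$ \emph{critical} if $(t,t+1)$ is a bad pair with $S_t\ne S_{t+1}$.
Equivalently,
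\[
t\text{ is an entry of }\dd,\qquad t-\mu\text{ is odd},\qquad
\epsilon(t-\mu)>0 .
\]
Let $\kappa=\kappa(\dd)$ be the number of critical values. Call a critical
value \emph{split} if it occurs exactly twice in $\dd$, and let $\kappa_1$ be
the number of split values. For split $t$, write
$Y(S_t,S_{t+1})=Z_t\oplus Z_t'$ as in Lemma~\ref{lem:Y}(d).

The indecomposable summands of $X(\dd)$ are of three kinds:
\begin{itemize}
\item modules $\Delta(S)$ with $S\neq\emptyset$ symmetric, say with
multiplicity $\nu_S$;
\item the modules $Z_t$ and $Z_t'$ for split $t$;
\item the modules $Y(S_t,S_{t+1})$ for the other critical $t$.
\end{itemize}
Their $\Delta$-dimension vectors and Jordan types show that those of the last
two kinds have multiplicity one.

\begin{prop}\label{prop:trace}
For critical $t$, let $z_t$ be the map $z$ of $Y(S_t,S_{t+1})$, extended by
zero to $X(\dd)$. The functionals $\eta\mapsto\tr(z_t\eta)$ form a basis of the
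dual space of $E(X(\dd),X(\dd))=\tn/[\tp,x]$.
\end{prop}

\begin{proof}
Let $C$ be the centraliser of $x$ in $\End V$. By Lemma~\ref{lem:Y}(a), the
Jordan type of $x$ arises from $(|S_1|,|S_2|,\dots)$ by lowering the entry $t$
and raising the entry $t+1$ by one, for each critical $t$. The sequence remains
weakly decreasing. So \eqref{eq:squares} gives
\[
\dim C=\sum_i d_i^2+2\kappa .
\]
The $z_t$ lie in $C$. They are linearly independent modulo $\tp$, by
Lemma~\ref{lem:Y}(b) and because they belong to different summands. Hence
$\End_{A_n}(X(\dd))=C\cap\tp$ has dimension at most $\sum d_i^2+\kappa$. By
\eqref{eq:euler}, the space $\tn/[\tp,x]$ has dimension at most $\kappa$.

On the other hand, the $\kappa$ functionals vanish on $[\tp,x]$, because the
$z_t$ commute with $x$. They are linearly independent on $\tn$, because $\tp$
is the annihilator of $\tn$ under the trace form.
\end{proof}

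\begin{theorem}\label{thm:main}
Let $G$ be $\mathrm O_N$ or $\mathrm{Sp}_N$, let $m\ge2$, and write
$X(\dd)=M_x$.
\begin{enumerate}
\item[(i)] We have $[\fp,x]=\fn$. So $X(\dd)$ is the module of the Richardson
orbit.
\item[(ii)] For every $y\in\fn$ we have
$\dim\Ext^1_{A_n}(M_y,M_y)\ge\kappa$. Equality holds if and only if $y$ lies
in the Richardson orbit.
\item[(iii)] Every lift $L$ of $X(\dd)$ to $D_{n,m}$ arises from the standard
grading by shifting the indecomposable summands. If $Z_t$ and $Z_t'$ are
shifted by $s_t$ and $s_t'$, then
\[
\dim\Ext^1_{D_{n,m}}(L,L)=
\#\{t\text{ split}: s_t'-s_t=1\text{ in }\ZZ/m\}.
\]
In particular the standard lift is rigid. Up to isomorphism, the number of
rigid lifts is
\[
m^{\kappa}(m-1)^{\kappa_1}\prod_S\binom{\nu_S+m-1}{m-1}.
\]
\item[(iv)] There exists $g\in\tP$ with $g^2=1$, $gx=-xg$ and
$g^*g=\epsilon$. Every such $g$ defines a rigid $D_n$-module. For
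$\mathrm O_N$ these are all the $g\in P$ with $g^2=1$ which send $x$ to $-x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $z_t$ are self-adjoint of degree $0$. So Proposition~\ref{prop:trace} shows
that, for $\eta\in\tn$,
\begin{equation}\label{eq:key}
\eta\in[\tp,x]\quad\text{if $\eta$ is skew, or homogeneous of non-zero degree.}
\end{equation}

(i) Let $\eta\in\fn$, and write $\eta=[f,x]$ with $f\in\tp$. As
$[f,x]^*=[f^*,x]$, we get $\eta=[\frac12(f-f^*),x]\in[\fp,x]$.

(ii) Equality holds for $x$ by Proposition~\ref{prop:trace}. Let $y$ lie
outside the Richardson orbit. By (i) and Proposition~\ref{prop:forms}, it lies
in the boundary of the $\tP$-orbit of $x$. So its own $\tP$-orbit has larger
codimension in $\tn$.

(iii) The first statement is Lemma~\ref{lem:shift}. Decompose
$E(X(\dd),X(\dd))$ according to ordered pairs of indecomposable summands. By
Proposition~\ref{prop:trace} and Lemma~\ref{lem:Y}(d), the non-zero terms are
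$E(Z_t,Z_t')$ for split $t$, and $E(Y,Y)$ with $Y=Y(S_t,S_{t+1})$ for the other
critical $t$. Each is one-dimensional, of standard degree $0$. After shifting,
the former has degree $s_t'-s_t$, while the latter still has degree $0$. Now
\eqref{eq:ext} gives the dimension formula.

To count, use Lemma~\ref{lem:shift} again. A split value allows $m(m-1)$
choices of shifts, and any other critical value allows $m$. For
$\Delta(S)^{\nu_S}$ we choose a multiset of $\nu_S$ elements of $\ZZ/m$.

(iv) Let $g$ act by $(-1)^{\lfloor j\rfloor}$ in standard degree $j$. It has
the required properties, since
$(-1)^{\lfloor j\rfloor+\lfloor-j\rfloor}=\epsilon$.

Now let $g$ be any such element, and let $L$ be the lift it defines. If a
$D_n$-module is graded by an involution $g_1$, grade its dual by $\epsilon$
times the transpose of $g_1$. Then $g^*g=\epsilon$ says that the form is an
isomorphism $L\cong L^\vee$ over $D_n$. For the standard grading,
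Lemma~\ref{lem:Y}(d) gives $Z_t^\vee\cong Z_t'$, and hence
$(Z_t\la s\ra)^\vee\cong Z_t'\la s\ra$ for $s\in\ZZ/2$. As $Z_t'$ occurs only
once in $X(\dd)$, we get $s_t'=s_t$. So $L$ is rigid by (iii).
\end{proof}

\begin{ex}
Let $\epsilon=1$ and $\dd=(1,3,5,4,5,3,1)$, a vector considered in \cite{bep}.
The only critical value is $5$, and it is split. We get
\[
X(\dd)=\Delta([1,7])\oplus\Delta([2,6])^2\oplus\Delta([3,5])
\oplus\Delta(\{3\})\oplus\Delta(\{5\}).
\]
A lift to $D_7$ is rigid exactly when the last two summands have the same sign.
There are $2\cdot3\cdot2\cdot2=24$ rigid lifts. (The number $2^3$ given by
\cite[Lemma 9.8]{bep} accounts only for the sign choices within the
construction of that paper.)
\end{ex}

\begin{remark}\label{rem:bep}
For $m=2$ and $\epsilon=1$, each rigid lift has both properties asserted of
$M(\dd)$ in \cite[Theorem 9.6]{bep}. However, $M(\dd)$ need not be a lift of
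$X(\dd)$. Take $\dd=(1,1,2,1,1)$, which gives a Borel subgroup of
$\mathrm{SO}_6$. The standard factors of $M(\dd)$ are labelled by
$5^+,4^-,3^+$ and $3^-,2^+,1^-$. The fourth power of its operator preserves
signs and goes from position $1$ to position $5$, so it is zero. But a
Richardson element has Jordan type $(5,1)$.
\end{remark}

\begin{remark}
The standard lift is the only rigid module with its graded $\Delta$-dimension
vector. So rigidity singles out the Richardson orbit once that vector is
prescribed. Without a condition of this kind, no additive functor to any module
category can do so. Indeed, if it sends $X(\dd)$ to a rigid module, it does the
same for $X(\dd)^2$. Since $\kappa(2\dd)=0$, the latter is not a Richardson
module when $\kappa(\dd)>0$.
\end{remark}

\section{An extension to seaweeds}\label{s:seaweed}

Orient the edges of the path with vertices $1,\dots,n$ in any way. Write
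$i\prec j$ if there is an oriented path of positive length from $i$ to $j$. For
$V=\bigoplus V_i$ with $\dim V_i=d_i\ge0$, put
\[
\tq=\bigoplus_{i\preceq j}\Hom(V_i,V_j),\qquad
\tn=\bigoplus_{i\prec j}\Hom(V_i,V_j).
\]
The orientation $1\to\dots\to n$ gives $\tq=\tp$. In general, the elements
$x\in\tn$ correspond to $\Delta$-filtered modules over a quasi-hereditary
algebra, with self-extension space $\tn/[\tq,x]$; see \cite{jsy}. For an
interval $I$, taking the submatrix $f_I$ with rows and columns in $I$ is an
algebra homomorphism $\tq\to\tq_I$. We write $f_i$ for $f_{\{i\}}$.

The idea of comparing a seaweed with a parabolic subalgebra, by way of the
action of centralisers on one block, is due to Jensen and Su \cite{js}. We use
the following version of it. Let $b<c$, and suppose $[b,c]$ is oriented as
$b\to\dots\to c$. To \emph{attach a tail} at $b$ means to prolong this linear
quiver to the left by new vertices, with spaces of dimensions
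$1,2,\dots,d_b-1$ from left to right.

\begin{lemma}\label{lem:tail}
Consider a linear quiver consisting of a tail, the interval $[b,c]$, and
possibly further vertices on the right. Let $\hat y$ lie in its nilradical, and
assume that the components of $\hat y$ from each tail vertex to the next vertex
are injective. Their composites define a complete flag in $V_b$. Let
$\fb\subseteq\End V_b$ be its stabiliser. If $\hat f$ lies in the parabolic
subalgebra and $[\hat f,\hat y]$ is supported on $[b,c]$, then
$\hat f_b\in\fb$.
\end{lemma}

\begin{proof}
On the interval formed by the tail and $b$, the restrictions of $\hat f$ and
$\hat y$ commute. So the diagonal blocks of $\hat f$ intertwine the given
injections.
\end{proof}

Without the gradings, the next lemma is known from \cite{jsy,js}.

\begin{lemma}\label{lem:typeA}
Fix an orientation of $[1,c]$ and spaces $V_1,\dots,V_c$. Suppose that $V_c$ is
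graded and has an ordered homogeneous basis. Then there are gradings of
$V_1,\dots,V_{c-1}$ and an element $x\in\tn$ of degree $1$ such that
\begin{enumerate}
\item[(a)] $[\tq,x]=\tn$;
\item[(b)] every upper triangular endomorphism of $V_c$ equals $f_c$ for some
$f\in\tq$ commuting with $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=1$ being trivial. Let $[b,c]$ be the
maximal linearly oriented interval containing $c$. Passing to dual spaces
reverses the arrows, the degrees and the order of the basis. So we may assume
$b\to\dots\to c$.

Attach a tail to $[b,c]$, and let $\hat y$ be the operator of the rigid module
$\bigoplus\Delta(S_t)$ for the enlarged dimension vector. It satisfies the
hypothesis of Lemma~\ref{lem:tail}. The last basis vectors of
$\Delta(S_1),\dots,\Delta(S_{d_c})$ form an ordered basis of $V_c$, which we
identify with the given one. Grade these summands accordingly, and grade the
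others in any way for which $\hat y$ has degree $1$.

For $t\ge s$ we have $S_t\subseteq S_s$. So matching basis vectors from the
last one backwards gives a homomorphism $\Delta(S_t)\to\Delta(S_s)$. Hence the
centraliser of $\hat y$ in the parabolic subalgebra induces all upper
triangular maps on $V_c$.

The flag in $V_b$ is defined by an ordered homogeneous basis. By induction, we
obtain an element $x'$ on $[1,b]$ for this basis. Put $y=\hat y_{[b,c]}$ and
$x=x'+y$. No vertex $<b$ is comparable with a vertex $>b$. So an element
$f\in\tq$ is a pair $(f',f'')\in\tq_{[1,b]}\times\tq_{[b,c]}$ with
$f'_b=f''_b$, and
\[
[f,x]=[f',x']+[f'',y].
\]
By (a) for $x'$, every element of $\tn$ is congruent modulo $[\tq,x]$ to an
element $\eta$ supported on $[b,c]$. Write $\eta=[\hat f,\hat y]$. Then
$\hat f_b\in\fb$ by Lemma~\ref{lem:tail}. By (b) for $x'$, there is an $f'$
commuting with $x'$ such that $f'_b=\hat f_b$. Now $f=(f',\hat f_{[b,c]})$
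satisfies $[f,x]=\eta$. This proves (a), and the same construction with
$\eta=0$ proves (b).
\end{proof}

Now assume that $i\prec j$ if and only if $j'\prec i'$. Assume also that $V$
has a non-degenerate $\epsilon$-symmetric form which pairs $V_i$ only with
$V_{i'}$. The skew elements of $\tq$ form a seaweed subalgebra $\fq$ of
$\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and those of $\tn$ form its nilpotent
radical $\fn$.

Since zero entries of $\dd$ are allowed, this covers all standard seaweeds up
to conjugacy under $G$, except for one family in type $\mathbb D$. In that
family, each of the two defining parabolics omits just one of the two simple
roots at the fork, and they omit different ones. We do not treat it.

\begin{theorem}\label{thm:seaweed}
There are gradings of the $V_i$ and an element $x\in\fn$ of degree $1$ such
that $[\fq,x]=\fn$ and $\tn/[\tq,x]$ is concentrated in degree $0$. Thus $\fq$
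has a Richardson element whose module has no self-extensions as a
$\ZZ/m$-graded module, for any $m\ge2$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. The maximal linearly oriented interval around the centre
has the form $[b,b']$ with $b<b'$. After relabelling, it is oriented from $b$
to $b'$. Attach a tail at $b$ and its mirror image at $b'$. Let $\hat y$ be the
element of Theorem~\ref{thm:main} for the enlarged symmetric vector. For
$b\le i\le b'$, identify $V_i$ with the span of the normal basis vectors at
position $i$, compatibly with the forms.

Injectivity of the tail maps is a non-empty open condition which is stable
under the parabolic subgroup. So it holds for $\hat y$. The resulting flag in
$V_b$ is graded, and we choose a homogeneous basis adapted to it.
Lemma~\ref{lem:typeA} gives an element $x'$ on $[1,b]$. Grade the remaining
spaces by duality, and put
\[
x=x'+\hat y_{[b,b']}-(x')^* .
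\]
This element is skew of degree $1$. By taking adjoints, the conclusions of
Lemmas~\ref{lem:tail} and~\ref{lem:typeA} hold at $b'$ as well, with $\fb^*$
and $-(x')^*$ in place of $\fb$ and $x'$.

Apply the gluing argument from the proof of Lemma~\ref{lem:typeA} at both $b$
and $b'$. It shows that $\tn_{[b,b']}$ maps onto $\tn/[\tq,x]$. It also shows
that $\eta\in\tn_{[b,b']}$ maps to zero whenever it has the form
$[\hat f,\hat y]$. By \eqref{eq:key}, this applies to all skew $\eta$ and to
all homogeneous $\eta$ of non-zero degree.

The subspace $[\tq,x]$ is graded and stable under $*$. So the quotient lies in
degree $0$, and $*$ acts trivially on it. Hence $\fn\subseteq[\tq,x]$, and
$\fn=[\fq,x]$ follows as in Theorem~\ref{thm:main}(i).
\end{proof}

\section{A characterisation of the orbits which lift to $D_n$}\label{s:orbits}

We return to parabolic subgroups, and first build a family of $A_7$-modules.
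Let $\psi$ and $\gamma$ be endomorphisms of a space $U$. Take copies
$U_0,\dots,U_4,W_1,W_3$ of $U$, and put $W_2=\im\psi$ and $W_0=W_4=0$. Let
$H_j=U_j\oplus W_j$ and $V=\bigoplus_{j=0}^4H_j$. Let $x_1$ consist of the
identity maps $U_j\to U_{j+1}$ and the maps
\[
W_1\xrightarrow{\ \psi\ }W_2\hookrightarrow W_3 .
\]
Let $x_2$ be $\gamma:W_1\to W_3$, extended by zero. For $j=1,3$ let
$L_j\subseteq H_j$ be the diagonal. We define $\Phi(U,\psi,\gamma)$ to be the
module with operator $x_1+x_2$ and filtration
\[
V\supseteq H_{\ge1}\supseteq L_1+H_{\ge2}\supseteq H_{\ge2}\supseteq H_{\ge3}
\supseteq L_3+H_4\supseteq H_4\supseteq0 .
\]

\begin{lemma}\label{lem:Phi}
\begin{enumerate}
\item[(a)] Multiplying the operator of $\Phi(U,\psi,\gamma)$ by $t\in k^\times$
gives a module isomorphic to $\Phi(U,\psi,t^{-1}\gamma)$.
\item[(b)] $\Phi(U,\psi,\gamma)^\vee\cong\Phi(U^*,\psi^*,-\gamma^*)$.
\item[(c)] If $\Phi(U,\psi,\gamma)\cong\Phi(U',\psi',\gamma')$, then there is
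an isomorphism $g:U\to U'$ with $g\psi=\psi'g$ and
$(g\gamma-\gamma'g)(\ker\psi)\subseteq\im\psi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiply by $t^{-j}$ on $H_j$.

(b) Transposing gives the same construction for $(U^*,\psi^*,\gamma^*)$, with
antidiagonals in place of diagonals. Multiplication by $-1$ on all $W_j^*$
restores the diagonals. Now use (a) with $t=-1$.

(c) An isomorphism preserves the $H_{\ge j}$. So it has the form
$h_0+h_1+\cdots$ with $h_lH_j\subseteq H'_{j+l}$. Comparing components gives
\[
h_0x_1=x_1'h_0,\qquad h_0x_2+h_1x_1=x_2'h_0+x_1'h_1 .
\]
By the first equation, $h_0$ maps every $U_j=x_1^jU_0$ to $U_j'$ by one and the
same map $g$. It also respects $W_1=H_1\cap\ker x_1^3$ and
$W_3=H_3\cap\ker x_1$. Since it respects $L_1$ and $L_3$, it acts by $g$ on
$W_1$ and $W_3$. Hence $g\psi=\psi'g$. For $w\in\ker\psi\subseteq W_1$, the
second equation gives
\[
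(g\gamma-\gamma'g)w=x_1'h_1w\in W_3'\cap x_1'H_2'=\im\psi'.\qedhere
\]
\end{proof}

For $l=1,3$ we say that $(U,\psi,\gamma)$ has an \emph{$l$-cycle} if there are
vectors $u_1,\dots,u_l$ with $u_1\notin\im\psi$ and
\[
\psi^ju_j=0,\qquad \gamma\psi^{j-1}u_j\equiv u_{j+1}\pmod{\im\psi}
\qquad(1\le j\le l),
\]
where $u_{l+1}=u_1$. By Lemma~\ref{lem:Phi}(c), this property depends only on
the isomorphism class of $\Phi(U,\psi,\gamma)$. A direct sum of triples has an
$l$-cycle if and only if one of the summands has one.

The following triple is modelled on the band modules of Gelfand and Ponomarev
\cite{gp}. It is chosen so that duality reverses the direction of the band.

\begin{lemma}\label{lem:band}
Let $\psi$ be nilpotent on $U=k^6$, with Jordan blocks of sizes $1,2,3$
generated by $b_1,b_2,b_3$. Define
\[
\gamma(b_1)=b_2,\qquad\gamma(\psi b_2)=b_3,\qquad\gamma(\psi^2b_3)=b_1,
\]
and let $\gamma$ vanish on $b_2$, $b_3$ and $\psi b_3$. Let $s\in k^\times$.
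\begin{enumerate}
\item[(a)] The triple $(U,\psi,s\gamma)$ has no $1$-cycle. It has a $3$-cycle
if and only if $s^3=1$.
\item[(b)] The triple $(U^*,\psi^*,s\gamma^*)$ has no $1$-cycle and no
$3$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a cycle, let $\alpha_j$ be the coefficient of $b_j$ in $u_j$. As
$u_1\in\ker\psi\setminus\im\psi$, we have $\alpha_1\ne0$. The coefficient of
$b_2$ is $s\alpha_1$ in $s\gamma u_1$, and it is $0$ in $u_1$. This excludes
$l=1$. For $l=3$ the congruences give $\alpha_2=s\alpha_1$,
$\alpha_3=s\alpha_2$ and $\alpha_1=s\alpha_3$, so $s^3=1$. Conversely, if
$s^3=1$, take $u_j=s^{j-1}b_j$.

(b) Given a cycle, the functional $u_1$ vanishes on $\im\psi$ but not on
$\ker\psi$. So $u_1(b_1)\ne0$. The functionals $u_2$ and $s\gamma^*u_1$ agree
on $\ker\psi$. Hence $u_2(\psi^2b_3)=su_1(b_1)\ne0$. This contradicts
$(\psi^*)^2u_2=0$, which holds for both values of $l$.
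\end{proof}

\begin{theorem}\label{thm:orbits}
Fix $\epsilon=\pm1$.
\begin{enumerate}
\item[(i)] For all $n$ and $\dd$, restriction induces a bijection between
\begin{itemize}
\item the $D_n$-modules, up to signs, whose restriction has $\Delta$-dimension
vector $\dd$ and admits an $\epsilon$-form, and
\item the $P$-orbits $\mathcal O\subseteq\fn$ with $\mathcal O=-\mathcal O$.
\end{itemize}
\item[(ii)] If $n\le6$, every $P$-orbit occurs in {\rm(i)}.
\item[(iii)] For every $n\ge7$ there are a vector $\dd$ with $n$ positive
entries and an element $x\in\fn$ which is not $P$-conjugate to $tx$ for any
$t\ne1$. The module $M_x$ has no lift to $D_n$, nor to any $D_{n,m}$ with $m\ge2$
invertible in $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop:forms} and Lemma~\ref{lem:sign}.
Part (ii) follows from Proposition~\ref{prop:gradable}.

(iii) With the triple of Lemma~\ref{lem:band}, let $\Sigma$ be a direct sum of
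$q\ge1$ copies of
\[
(U,\psi,\gamma)\oplus(U^*,\psi^*,-\gamma^*)\oplus(k,0,1)\oplus(k,0,-1).
\]
By Lemma~\ref{lem:Phi}(b), the module $\Phi(\Sigma)$ has the form
$M\oplus M^\vee$. So it is $M_x$ for some $x\in\fn$, with
$\dd=q\,(14,14,14,20,14,14,14)$. The triple $\Sigma$ has both a $1$-cycle and a
$3$-cycle.

Suppose $tx$ is conjugate to $x$. By Lemma~\ref{lem:Phi}, $\Sigma$ still has
both kinds of cycle after its last map is multiplied by $t^{-1}$. A triple
$(k,0,s)$ has no $3$-cycle, and it has a $1$-cycle only for $s=1$. So
Lemma~\ref{lem:band} gives both $t^3=1$ and $t=\pm1$. Hence $t=1$.

For $n>7$, take $q$ large and refine the flag to a self-orthogonal flag with
$n$ non-zero steps. This is possible for even $n$ too, because the middle step
has positive even dimension. Refining makes $P$ smaller and $\fn$ larger, so
$x$ keeps the stated property.

Finally, let $\zeta\ne1$ be an $m$th root of unity. A $\ZZ/m$-grading would
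give $M_x\cong M_{\zeta x}$, which Proposition~\ref{prop:forms} rules out.
\end{proof}

\begin{remark}
For $n\le6$ the signs can be normalised. Choose one of the two lifts of each
indecomposable $A_n$-module, giving the last basis vector of every $\Delta(I)$
the sign $+$. Extend this choice to direct sums. Then the $P$-orbits correspond
bijectively to the isomorphism classes of chosen lifts of the modules in
Proposition~\ref{prop:forms}. The Richardson orbit goes to a rigid module,
since $s_t=s_t'$ in Theorem~\ref{thm:main}(iii).
\end{remark}

\section{The number of modules without self-extensions}\label{s:finite}

Let $\mathbf U=(U;U_1,\dots,U_4)$ be a space with four subspaces. We regard it
as a representation of a quiver of type $\tilde{\mathbb D}_4$. Its
self-extension space is the cokernel of
\[
\End U\to K_1\oplus K_2\oplus K_3\oplus K_4,\qquad K_i=\Hom(U_i,U/U_i).
\]
Put $H_0=U_1$, $H_1=H_2=U$ and $H_3=U/U_4$, and let $x:H_j\to H_{j+1}$ be the
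natural maps. Regard $U_2$ as a subspace of $H_1$, and $U_3$ as a subspace of
$H_2$. The filtration
\[
H_{\ge0}\supseteq H_{\ge1}\supseteq U_2+H_{\ge2}\supseteq H_{\ge2}\supseteq
U_3+H_3\supseteq H_3\supseteq0
\]
defines a $\ZZ$-graded $A_6$-module $\Psi(\mathbf U)$, with $H_j$ in degree
$j$. For four lines in a plane this gives the well-known infinite family of
orbits of a Borel subgroup of $\mathrm{GL}_6$, cf.\ \cite{hr}.

\begin{lemma}\label{lem:four}
Let $E=E(\Psi(\mathbf U),\Psi(\mathbf U))$, with its $\ZZ$-grading. Then
$E_j=0$ for $j\ne0,1$, and $E_1\cong\Ext^1(\mathbf U,\mathbf U)$. If
$\End\mathbf U=k$, then $\Psi(\mathbf U)$ is indecomposable over $A_6$.
\end{lemma}

\begin{proof}
Both $\tp$ and $\tn$ vanish in negative degrees and contain all linear maps of
positive degree. For $j\ge2$, the trace form therefore identifies $E_j^*$ with
the space of linear maps of degree $-j$ which commute with $x$. Such a map
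kills $H_0+H_1$, which generates everything under $x$. So $E_j=0$.

In degree $1$, first factor out the images of $\End H_0$ and $\End H_3$. What
remains is the cokernel of
\[
(f_1,f_2)\mapsto(-f_1,\ f_1-f_2,\ f_2)\in K_1\oplus\End U\oplus K_4,
\]
where $f_1,f_2\in\End U$ stabilise $U_2$ and $U_3$ respectively. The cokernel
does not change if we allow arbitrary $f_1,f_2$ and record in addition their
images in $K_2$ and $K_3$. Eliminating the component $f_1-f_2$ then gives
$\Ext^1(\mathbf U,\mathbf U)$.

The endomorphism algebra of $\Psi(\mathbf U)$ lies in degrees $\ge0$, and its
degree zero part is $\End\mathbf U$. This proves the last claim.
\end{proof}

\begin{theorem}\label{thm:finite}
For $m\ge2$ the following are equivalent.
\begin{enumerate}
\item[(i)] $n\le5$.
\item[(ii)] There are only finitely many indecomposable rigid $\Delta$-filtered
$D_{n,m}$-modules, up to isomorphism.
\item[(iii)] Every graded $\Delta$-dimension vector belongs to a rigid
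$D_{n,m}$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n\le5$. There are finitely many indecomposable $\Delta$-filtered
$A_n$-modules \cite[Proposition 7.2]{dr}. By Proposition~\ref{prop:gradable}
and Lemma~\ref{lem:shift}, the same holds for $D_{n,m}$. This gives (ii). Each
graded $\Delta$-dimension vector then has finitely many orbits. One of them is
open, which gives (iii).

Let $n\ge6$. By adding zero steps to the filtration, we may assume $n=6$. The
indecomposable preprojective four subspace systems are rigid, have endomorphism
ring $k$, and have unbounded dimension; see \cite{ringel}. For these,
Lemma~\ref{lem:four} shows that $\Psi(\mathbf U)$ is indecomposable with
$E=E_0$. So it is rigid over $D_{n,m}$, and (ii) fails.

Now take the graded filtered space given by four lines in a plane. A
$D_{n,m}$-module structure on it has the form $y=y_1+y_{1+m}+\cdots$, where the
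subscripts are degrees in $\ZZ$. If it were rigid, projection to degree $1$
would give $[\tp_0,y_1]=\tn_1$. But $\dim\tp_0=1+3+3+1=8$ and
$\dim\tn_1=2+4+2=8$, while the scalars commute with $y_1$. So (iii) fails.
\end{proof}

\appendix
\section{The algebras $D_{n,m}$}

For $m\ge1$, consider the quiver with vertices $(i,s)\in[n]\times\ZZ/m$ and
arrows
\[
\alpha:(i,s)\to(i+1,s+1)\quad(i<n),\qquad
\beta:(i,s)\to(i-1,s)\quad(i>1).
\]
For $1<i<n$, identify the two paths of length two from $(i,s)$ to $(i,s+1)$.
For $i=n$, set the single such path equal to zero. We define $D_{n,m}$ by this
quiver and these relations.

They are the Auslander--Reiten quiver and the mesh relations of the
self-injective Nakayama algebra with $m$ simple modules and Loewy length $n$.
So $D_{n,m}$ is its Auslander algebra. If $m$ is invertible in $k$, the
Nakayama algebra is $k[T]/T^n\rtimes C_m$, where a generator of $C_m$
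multiplies $T$ by a primitive $m$th root of unity. We have $D_{n,1}=A_n$, and
$D_{n,2}$ is the algebra $D_n$ of \cite{bep}.

The standard module at $(i,s)$ is uniserial with composition factors
$(i,s),\dots,(1,s)$. All the maps $\beta$ are injective on it, and this
property passes to extensions. Conversely, take a representation in which all
$\beta$ are injective, and regard them as inclusions. Summing over $s$ gives
graded spaces $V^1\supseteq\dots\supseteq V^n$. The relations say that the maps
$\alpha$ are the restrictions of one operator $x$ of degree $1$ with
$xV^i\subseteq V^{i+1}$. A graded complete flag refining $V^\bullet$ then gives
a filtration by standard modules. This is the description used in
Section~\ref{s:mod}. It is due to \cite{hr} for $m=1$; see \cite{es} for the
general case.

\begin{thebibliography}{99}

\bibitem{ba} K. Baur, \emph{Richardson elements for classical Lie algebras},
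J. Algebra 297 (2006), 168--185.

\bibitem{bep} K. Baur, K. Erdmann, A. Parker, \emph{$\Delta$-filtered modules
and nilpotent orbits of a parabolic subgroup in $O_N$}, J. Pure Appl. Algebra
215 (2011); arXiv:0809.0289. References are to the preprint.

\bibitem{bg} K. Baur, S. M. Goodwin, \emph{Richardson elements for parabolic
subgroups of classical groups in positive characteristic}, Algebr. Represent.
Theory 11 (2008), 275--297.

\bibitem{bhrr} T. Br\"ustle, L. Hille, C. M. Ringel, G. R\"ohrle, \emph{The
$\Delta$-filtered modules without self-extensions for the Auslander algebra of
$k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory 2 (1999), 295--312.

\bibitem{dw} H. Derksen, J. Weyman, \emph{Generalized quivers associated to
reductive groups}, Colloq. Math. 94 (2002).

\bibitem{dr} V. Dlab, C. M. Ringel, \emph{The module theoretical approach to
quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. 168 (1992).

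\bibitem{ds} P. Dowbor, A. Skowro\'nski, \emph{On Galois coverings of tame
algebras}, Arch. Math. 44 (1985).

\bibitem{es} \"O. Eir\'iksson, J. Sauter, \emph{Quiver-graded Richardson
orbits}, arXiv:1707.03244.

\bibitem{gls} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Semicanonical bases and
preprojective algebras}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{gs} C. Geiss, J. Schr\"oer, \emph{Varieties of modules over tubular
algebras}, Colloq. Math. 95 (2003).

\bibitem{gp} I. M. Gelfand, V. A. Ponomarev, \emph{Indecomposable
representations of the Lorentz group}, Russian Math. Surveys 23 (1968).

\bibitem{gg} R. Gordon, E. L. Green, \emph{Graded Artin algebras}, J. Algebra
76 (1982).

\bibitem{hr} L. Hille, G. R\"ohrle, \emph{A classification of parabolic
subgroups of classical groups with a finite number of orbits on the unipotent
radical}, Transform. Groups 4 (1999).

\bibitem{js} B. T. Jensen, X. Su, \emph{Existence of Richardson elements in
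seaweed Lie algebras of type $\mathbb B$, $\mathbb C$ and $\mathbb D$},
arXiv:1601.01755.

\bibitem{jsy} B. T. Jensen, X. Su, R. W. T. Yu, \emph{Exceptional
representations of a double quiver of type $A$, and Richardson elements in
seaweed Lie algebras}, arXiv:0707.3597.

\bibitem{mwz} P. Magyar, J. Weyman, A. Zelevinsky, \emph{Symplectic multiple
flag varieties of finite type}, J. Algebra 230 (2000).

\bibitem{ri} R. W. Richardson, \emph{Conjugacy classes in parabolic subgroups
of semisimple algebraic groups}, Bull. London Math. Soc. 6 (1974).

\bibitem{ringel} C. M. Ringel, \emph{Tame algebras and integral quadratic
forms}, Lecture Notes in Math. 1099, Springer, 1984.

\end{thebibliography}

\end{document}
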